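\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\Sq}{{\rm Sq}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\td}{\tilde d}
\DeclareMathOperator{\cont}{\daleth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Dest}{Dest}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
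\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On the unstable secondary Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We put an excess filtration on Nassau's model of the mod $2$ secondary
Steenrod algebra. Its quotients turn out to describe the secondary
operations on Eilenberg--Mac Lane spaces, modulo decomposables.

This gives an algebraic formula for every $d_2$-differential in the
unstable Adams spectral sequence of every sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $A$ for the mod $2$ Steenrod algebra and $\cU$ for the category of
unstable $A$-modules. The unstable Adams spectral sequence \cite{MP,BK} of
$S^n$ has the form
\[
 E_2^{s,t}=\Ext^s_{\cU}(\Sigma^n\FF_2,\Sigma^t\FF_2)
 \;\Longrightarrow\;\pi_{t-s}(S^n)^\wedge_2 .
\]
Its $E_2$-term is a matter of linear algebra. In the stable spectral sequence
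so is the differential $d_2$. Baues and Jibladze \cite{BJ} showed that it
can be read off from a resolution over the secondary Steenrod algebra of
Baues \cite{Baues}, Nassau \cite{Nassau} found a small model $D_\bullet$ of
that algebra, and Chua \cite{Chua} carried the computation to the $140$-stem.

To our knowledge there has been no such method in the unstable case.
Curtis and Mahowald \cite{CM} treated $S^3$ by comparison with the mod $2$
Moore spectrum. The most extensive computation, due to Baer \cite{Baer},
starts from stable differentials and propagates them by the Leibniz rule and
the EHP maps. It reaches the $50$-stem, but it works by elimination and does
not always arrive at a single answer. There are also descriptions of Adams
differentials by higher derived functors \cite{BB} and, unstably, by higher
operations \cite{BBS}, but these take their input from topology.
Here we supply the missing algebra for $d_2$, for all spheres and in all
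degrees.

The idea comes from \cite{Nassau}, where $D_0$ is defined as the dual of the
ring of functions on the group of power series
\begin{equation}\label{series}
 f(x)=\sum_{k\ge0}\xi_kx^{2^k}+\sum_{0\le k<l}2\xi_{k,l}x^{2^k+2^l}
 \qquad(\xi_0=1)
\end{equation}
modulo $4$. A composite $f(g(x))$ is linear in the coefficients of $f$. The
functions are therefore filtered by their polynomial degree, and we will see
that this is the right notion of excess for secondary operations.

To write down the result we need the formulas of \cite{Nassau}. One has
\begin{align*}
 D_0&=\bigoplus_R\ZZ/4\cdot\Sq(R)\;\oplus\bigoplus_{-1\le k<l}Y_{k,l}A,\\
 D_1&=\tau A\oplus\mu_0A\;\oplus\bigoplus_{-1\le k<l}U_{k,l}A,
\end{align*}
with $|\tau|=1$, $|\mu_0|=0$ and $|Y_{k,l}|=|U_{k,l}|=2^{k+1}+2^{l+1}-1$. Our
$\tau A$ is the copy of $A$ in Nassau's $D_1$. The differential is given by
$\partial\tau a=0$, $\partial\mu_0a=2a$ and $\partial U_{k,l}a=Y_{k,l}a$, and
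its cokernel is $A$. The algebra $D_0$ acts on $D_1$ through $A$. The element
$\tau$ is central and
\begin{equation}\label{comm}
 a\mu_0=\mu_0a+\tau\cont(\xi_1,a),\qquad
 aU_{k,l}=\sum_{i,j\ge0}U_{k+i,l+j}\cont(\xi_i^{2^{k+1}}\xi_j^{2^{l+1}},a).
\end{equation}
Here $\langle\cont(p,a),q\rangle=\langle a,pq\rangle$ for $p,q\in A_*$, and for
$k\ge l\ge0$ one sets
\begin{equation}\label{urel}
 U_{k,l}=\begin{cases}
  U_{l,k}+\tau\Sq(\Delta_{k+1}+\Delta_{l+1})&(k>l),\\
  \mu_0\Sq(\Delta_{k+2})+\tau\Sq(2\Delta_{k+1})&(k=l),
 \end{cases}
\end{equation}
where $\xi^{\Delta_k}=\xi_k$. We regard $D_\bullet$ as a differential graded
algebra in homological degrees $0$ and $1$.

Let $A_{>n}\subset A$ be spanned by the $\Sq(R)$ with $e(R)=\sum r_i>n$. The free
unstable module on a class of degree $n$ is then $F(n)=\Sigma^n(A/A_{>n})$
\cite{Kraines}. We put
\begin{align*}
 J_0(n)&=\bigoplus_{e(R)>n}\ZZ/4\cdot\Sq(R)\;\oplus\bigoplus_{k<l}Y_{k,l}A_{>n-1},\\
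 J_1(n)&=\tau A_{>n-1}\oplus\mu_0A_{>n}\;\oplus\bigoplus_{k<l}U_{k,l}A_{>n-1},
\end{align*}
and define the \emph{unstable secondary Steenrod algebra} $\cD$ by
\[
 \cD(n,m)=\bigl(D_\bullet/J_\bullet(n)\bigr)^{m-n}\qquad(n,m\ge1).
\]
It is to be compared with the track category $\cT$ of the spaces
$K(\FF_2,n)$. The morphisms of $\cT$ are the maps given by stable operations,
and its tracks are homotopies taken modulo decomposable cohomology classes.
A precise definition is in section \ref{tsect}.

\begin{theorem}\label{model}
The product of $D_\bullet$ makes $\cD$ a differential graded category, and
there is an equivalence $\cD\simeq\cT$ which is compatible with the stable
equivalence of Baues and Nassau.
\end{theorem}

The differential $d_2$ is now obtained from a \emph{secondary resolution} of
$\Sigma^n\FF_2$. This consists of a free resolution $(P_\bullet,d)$ in $\cU$
with chosen generators, and two matrices $\td$ and $h$. The first arises from
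$d$ by lifting the Milnor coefficients $0,1\in\FF_2$ to $0,1\in\ZZ/4$. The
second assigns to each generator of $P_s$ a $D_1$-linear combination of the
generators of $P_{s-2}$. Coefficients of a generator of degree $t$ are read
modulo $J_\bullet(t)$, and one requires
\begin{equation}\label{eqs}
 \partial h=\td\td,\qquad \td h=h\td .
\end{equation}
Stable secondary resolutions \cite{BJ,Chua} are defined in the same way,
without the reduction. We use the following recipe, in which $g_0$ is the
generator of $P_0$.
\begin{enumerate}
\item[(i)] Compute a minimal stable secondary resolution of $\Sigma^n\FF_2$
 through degree $2n+1$ and reduce its coefficients modulo $J_\bullet$.
\item[(ii)] Choose $z$ in the stable resolution with $dz=\Sq^{n+1}g_0$. Add a
 generator $w\in P_2$ of degree $2n+1$ with $dw=z$, and solve for $hw$.
\item[(iii)] In degrees $\ge2n+2$ continue $P_\bullet$ minimally in $\cU$,
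 solving \eqref{eqs} for each new generator.
\end{enumerate}
Each step is finite linear algebra. Our main result is this:

\begin{theorem}\label{main}
Let $n\ge2$. The equations in \textup{(i)--(iii)} can always be solved. For any
solution, let $c(g,g')\in\FF_2$ be the coefficient of $\tau g'$ in $hg$. If
$x\colon P_s\to\Sigma^t\FF_2$ is a cocycle, then in the unstable Adams
spectral sequence of $S^n$ the class $d_2[x]$ is represented by
\[
 g\longmapsto\sum_{g'}c(g,g')\,x(g').
\]
Here $g$ runs through the generators of $P_{s+2}$ of degree $t+1$, and $g'$
through those of $P_s$ of degree $t$.
\end{theorem}

To see the recipe at work, take $n=2$. Step (i) provides $a,b\in P_1$ with
$da=\Sq^1g_0$ and $db=\Sq^2g_0$, and in step (ii) we can take $dw=\Sq^1b$. In
$D_0$ one has $\Sq^1\Sq^2=3\Sq^3+Y_{-1,0}\Sq^1$, and $\Sq^3\in J_0(2)$, so we
put $hw=U_{-1,0}\Sq^1g_0$. Step (iii) then calls for a $w'\in P_3$ with
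$dw'=\Sq^1w$. Since $\Sq^1\Sq^1=2\Sq^2+Y_{-1,0}$, a first guess for $hw'$ is
$y=(\mu_0\Sq^2+U_{-1,0})b$. By \eqref{comm} and \eqref{urel} its error is
\begin{align*}
 \Sq^1hw+\td y&=\bigl(\tau\Sq^3+\tau\Sq(0,1)+U_{-1,0}\Sq^2\bigr)g_0\\
 &=\tau\Sq(0,1)g_0=\td(\tau\Sq^2a).
\end{align*}
So $hw'=y+\tau\Sq^2a$ will do. The second equality holds only modulo $J_1(2)$.
We have not run the recipe by machine, and we make no claim about the
differentials $d_r$ with $r>2$.

The paper is arranged as follows. Section \ref{dsect} constructs $\cD$ and the
resolutions. Section \ref{tsect} constructs $\cT$ and shows that it controls
$d_2$. In section \ref{compsect} we prove that the stable theory has at most
one quotient with the homotopy groups of $\cT$, and we deduce the two
Theorems from this.

\section{The construction of $\cD$}\label{dsect}

\subsection{Power series}
By \cite{Nassau} the dual ${D_0}_*=\ZZ/4[\xi_k,2\xi_{k,l}]$ has the basis
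$\xi^R$, $2\xi_{k+1,l+1}\xi^R$, and the dual basis of $D_0$ is $\Sq(R)$,
$Y_{k,l}\Sq(R)$. The coproduct of a generator is the corresponding coefficient
of $f(g(x))$. The coefficients of $g$ appear in the left tensor factor and
those of $f$ in the right one.

Define the \emph{length} of a monomial to be the number of its factors
$\xi_k$ ($k\ge1$) and $2\xi_{k,l}$. Then $J_0(n)$ is the annihilator of the
monomials of length $\le n$.

\begin{lemma}\label{length}
Let $n\ge0$. The following holds.
\begin{enumerate}
\item $bJ_0(n)\subset J_0(n)$ and $J_0(n+|b|)\,b\subset J_0(n)$ for $b\in D_0$.
\item $bA_{>n}\subset A_{>n}$ and $A_{>n+|b|}\,b\subset A_{>n}$ for $b\in A$.
\item $\cont(p,A_{>n+r})\subset A_{>n}$ if $p\in A_*$ is a monomial of length
 $\le r$.
\item $\Sq(\Delta_j)A_{>n}\subset A_{>n+1}$ for $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ run through the coefficients of the series \eqref{series}, including
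$\xi_0=1$. Then $f(g(x))=\sum_z g(x)^{1+|z|}\otimes z$, and the coefficients of
$g(x)^{1+|z|}$ are sums of monomials of length $\le1+|z|$. For a monomial $p$
of length $\le n$ it follows that $\Delta p$ is a sum of terms $p'\otimes p''$
where $p''$ has length $\le n$ and $p'$ has length $\le n+|p''|$. This is dual
to (1), and (2) is the image of (1) in $A$.

Claim (3) is immediate from the definition of $\cont$. For (4) use that left
multiplication by $\Sq(\Delta_j)$ is dual to $\partial/\partial\xi_j$.
\end{proof}

The next Lemma extends (1) to all of $D_\bullet$.

\begin{lemma}\label{ideal}
For $n\ge1$ the subcomplex $J_\bullet(n)\subset D_\bullet$ satisfies
\[
 D_\bullet\cdot J_\bullet(n)\subset J_\bullet(n),\qquad
 J_\bullet(n+d)\cdot D_\bullet^{\,d}\subset J_\bullet(n).
\]
\end{lemma}

\begin{proof}
That $\partial J_1(n)\subset J_0(n)$ is clear. We first note that
\begin{equation}\label{allu}
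 U_{k,l}A_{>n-1}\subset J_1(n)\qquad\text{for all $k\ge-1$, $l\ge0$.}
\end{equation}
For $k<l$ this is the definition. Otherwise it follows from \eqref{urel} and
parts (2) and (4) of Lemma \ref{length}.

Products of two elements of $D_0$ have been dealt with, and products of two
elements of $D_1$ vanish. In the mixed products $D_0$ acts through $A$, and
$J_0(n)$ acts through $A_{>n}$. The inclusions $D_1A_{>n}\subset J_1(n)$ and
$J_1(n+d)A^d\subset J_1(n)$ follow from Lemma \ref{length}(2). The inclusion
$AJ_1(n)\subset J_1(n)$ follows from the same statement, \eqref{comm} and
\eqref{allu}.

It remains to show $ay\in J_1(n)$ for $a\in A_{>n+d}$ and $y\in D_1^d$. There
are three cases, and we use Lemma \ref{length}(2) and (3) in each.
\begin{itemize}
\item If $y=\tau b$ then $|b|=d-1$, so $ab\in A_{>n+1}$.
\item If $y=\mu_0b$ then $|b|=d$ and $ay=\mu_0ab+\tau\cont(\xi_1,a)b$. Here
 $ab\in A_{>n}$ and $\cont(\xi_1,a)b\in A_{>n-1}$.
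\item If $y=U_{k,l}b$, put $r=2^{k+1}+2^{l+1}$, so that $|b|=d-r+1$. The
 monomials in \eqref{comm} have length $\le r$, so the contractions of $a$
 lie in $A_{>n+d-r}$. Their products with $b$ lie in $A_{>n-1}$, and
 \eqref{allu} applies.\qedhere
\end{itemize}
\end{proof}

Write $\Sq_0x=\Sq^{|x|}x$ and let
\[
 T_n=\Sigma^{n+1}(A/A_{>n-1})=\Sigma\bigl(F(n)/\Sq_0F(n)\bigr)=\Sigma^2F(n-1).
\]

\begin{coro}\label{dcat}
$\cD$ is a differential graded category with $H_0\cD(n,m)=F(n)^m$ and
$H_1\cD(n,m)=T_n^m$. The projection from $D_\bullet$ is onto in homology, with
kernels $A_{>n}$ and $\tau A_{>n-1}$.
\end{coro}

\begin{proof}
The map $\partial\colon J_1(n)\to J_0(n)$ has cokernel $A_{>n}$ and kernel
$\tau A_{>n-1}$.
\end{proof}

\subsection{Resolutions}
Given $(P_\bullet,\td,h)$, let $X$ be the free graded $\cD$-module on the
generators of $P_\bullet$, with those of $P_s$ in homological degree $s$. Put
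$\delta=\partial+\td+h$, where $\partial$ acts on the coefficients. Both $D_1$
and $\partial D_1$ are killed by $2$, so no signs intervene, and \eqref{eqs}
says that $\delta^2=0$. Thus a secondary resolution is a cellular differential
graded module over $\cD$.

The $\tau$-multiples in $X$ form the complex
$TP_\bullet=\Sigma(P_\bullet/\Sq_0P_\bullet)$. For a stable resolution
$C_\bullet$ they form the complex $\Sigma C_\bullet$.

\begin{lemma}\label{step}
Let $z\in P_{s-1}$ be a cycle of degree $t$, with lift $\tilde z$. Assume that
$H_{s-3}(TP_\bullet)$ vanishes in degree $t$. Then one can adjoin a generator
$g$ with $\td g=\tilde z$ and solve \eqref{eqs} for $hg$. The stable analogue
holds as well.
\end{lemma}

\begin{proof}
The element $\td\tilde z$ reduces to $dz=0$, so $\td\tilde z=\partial y$ for some
$y$ with coefficients in $D_1$. Then
$e=\delta(\tilde z+y)=h\tilde z+\td y$. From $\delta e=0$ we get $\partial e=0$ and
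$\td e=0$, so $e$ is a cycle of $TP_{s-3}$. Choose $c\in TP_{s-2}$ with $dc=e$
and put $hg=y+c$.
\end{proof}

\begin{lemma}\label{loops}
Let $P_\bullet$ be a free resolution of $\Sigma^n\FF_2$ in $\cU$, with $n\ge1$.
Then
\[
 H_0(TP_\bullet)=\Sigma^{n+1}\FF_2,\qquad H_1(TP_\bullet)=\Sigma^{2n+1}\FF_2,
\]
and the other homology groups vanish. The computation in degree $t$ only uses
that $P_\bullet$ is a resolution in degrees $<t$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the exact functor that doubles degrees. Since $\Sq_0$ is injective
on free unstable modules, there is an exact sequence
\[
 0\to\Phi P_\bullet\to P_\bullet\to P_\bullet/\Sq_0P_\bullet\to0 .
\]
Take homology and use that $\Sq_0=0$ on $\Sigma^n\FF_2$.
\end{proof}

\begin{lemma}\label{recipe}
Steps \textup{(i)--(iii)} can be carried out for all $n\ge1$. For the resulting
module $X(n)$ the following holds.
\begin{enumerate}
\item $P_\bullet$ is a resolution of $\Sigma^n\FF_2$, and the generators of $P_s$
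 have degree $\ge n+s$.
\item The matrix $d$ has at most one nonzero entry of degree $0$, and $h$ has
 none.
\item $H_0X(n)=\FF_2\{g_0\}$ and $H_1X(n)=\FF_2\{\tau g_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_\bullet$ be the minimal stable resolution. The only homology of
$\Sigma C_\bullet$ is $H_0$, in degree $n+1$, while the generators of $C_3$ have
degree $\ge n+3$. So Lemma \ref{step} provides its secondary structure.

In degrees $\le2n+1$ the reduction in step (i) only kills $\Sq^{n+1}g_0$. This
creates a single homology class $[z]\in H_1$, which is removed by $w$. For $w$ we
have $s=2$, so Lemma \ref{step} imposes no condition. In degrees $\ge2n+2$ its
condition holds by Lemma \ref{loops} and induction on the degree. This gives the
construction and (1).

By minimality, a nonzero entry of $d$ of degree $0$ can only occur in $dw$. This
happens if $n+1$ is a power of $2$, and then there is exactly one. An entry of $h$
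of degree $0$ is a multiple of $\mu_0$. If it were nonzero, $\td\td$ would have a
nonzero entry of degree $0$, which is impossible. This proves (2).

Finally, the kernel of $X(n)\to P_\bullet$ is quasi-isomorphic to $TP_\bullet$,
shifted up by one. So (3) follows from Lemma \ref{loops}.
\end{proof}

We also need a small module to map into. All elements of positive degree in
$D_0$, together with $\mu_0\Sq^1$ and all elements of degree $\ge2$ in $D_1$, span
a differential left ideal of $D_\bullet$. It contains $J_\bullet(t)$ for every
$t\ge1$. The quotient, with its generator placed in degree $t$, is therefore a
$\cD$-module
\[
 G_t=\bigl(\FF_2\{\tau,\mu_0\}\xrightarrow{\ \partial\ }\ZZ/4\bigr)
\]
with $H_0G_t=\Sigma^t\FF_2$ and $H_1G_t=\FF_2\{\tau\}=\Sigma^{t+1}\FF_2$.

\section{The construction of $\cT$}\label{tsect}

\subsection{Definition}
Following \cite{Chua} we use the language of $\infty$-categories. A
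\emph{ringoid} is a category enriched in connective spectra with objects
$1,2,3,\dots$. On adjoining finite sums this becomes the same thing as an
additive $\infty$-category generated by these objects, and enriched functors
become product preserving functors (see \cite{GGN} and \cite[App.~C.1.5]{SAG}).
A \emph{module} is an enriched covariant functor to spectra. Connective modules
are the same as product preserving functors to spaces. A differential graded
category such as $\cD$ defines a ringoid, and its differential graded modules
model the modules over that ringoid \cite{Shipley}. We write $M[1]$ for the
homotopical suspension and keep $\Sigma$ for the shift of degrees.

Let $\cS$ be the ringoid in which $\cS(n,m)$ is the $1$-truncated space of maps
$\Sigma^nH\FF_2\to\Sigma^mH\FF_2$. Then $\pi_0\cS(n,m)=A^{m-n}$ and
$\pi_1\cS(n,m)=\tau A^{m-n-1}$. Our input from the stable theory is the theorem
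of Baues \cite{Baues}, combined with \cite[Thm.~1.1]{Nassau} (see also
\cite{Chua}):
\begin{quote}
\emph{$\cS$ is equivalent to the ringoid $(n,m)\mapsto D_\bullet^{m-n}$, by an
equivalence that is the identity on $\pi_0$ and $\pi_1$.}
\end{quote}
We fix this equivalence. Corollary \ref{dcat} then gives a map $\cS\to\cD$.

For a finite sum $P=\bigoplus F(n_i)$ with $n_i\ge1$ let
$K(P)=\prod K(\FF_2,n_i)$. Its cohomology is the free unstable algebra $\UU(P)$.
Call a pointed map $K(P)\to K(P')$ \emph{linear} if it carries $P'$ into $P$ in
cohomology. Let $\cL$ be the $(2,1)$-category of the spaces $K(P)$, the linear
maps, and all tracks (homotopy classes of pointed homotopies) between them.

Two tracks between the same two maps $K(P)\to K(P')$ differ by an element of
$[K(P),\Omega K(P')]$, that is, by a tuple of reduced cohomology classes. We
identify the two tracks if all these classes are decomposable. Precomposition
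preserves decomposables. A linear map is homotopic to an infinite loop map, so
postcomposition acts on the differences by stable operations, and it preserves
decomposables by the Cartan formula. We therefore obtain a quotient $\cT$
of $\cL$.

\begin{lemma}\label{tcat}
$\cT$ is additive, with $\pi_0\cT(n,m)=F(n)^m$ and $\pi_1\cT(n,m)=T_n^m$. The map
$\Omega^\infty\colon\cS\to\cT$ is onto on $\pi_0$ and $\pi_1$, with kernels
$A_{>n}$ and $\tau A_{>n-1}$.
\end{lemma}

\begin{proof}
The indecomposables of $\UU(P)$ are $P/\Sq_0P$. The maps $K(P)\to K(P')$ in $\cT$
thus form a groupoid with
\[
 \pi_0=\Hom_A(P',P),\qquad \pi_1=\Hom_A\bigl(P',\Sigma(P/\Sq_0P)\bigr).
\]
Both groups are additive in $P$ and in $P'$. Hence cartesian products are
biproducts in $\cT$, and the homotopy category is additive. On homotopy groups
$\Omega^\infty$ is evaluation on the fundamental class, which gives the kernels.
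\end{proof}

We write $\cA=\pi_0\cS$ and $\cP=\pi_0\cT$. Discrete $\cA$-modules are
$A$-modules concentrated in positive degrees, and discrete $\cP$-modules are the
unstable ones among them.

\subsection{Represented functors}
For $t\ge1$ consider the functor
\[
 \cH_t\colon K\longmapsto\tau_{\le1}\Map_*(S^t,K).
\]
A self-track acts on it by pulling its cohomology classes back to $S^t$. This
kills decomposables, so $\cH_t$ is a $\cT$-module. It has
$\pi_0\cH_t=\Sigma^t\FF_2$ and $\pi_1\cH_t=\Sigma^{t+1}\FF_2$, and $\tau$ carries
the first generator to the second.

Now fix $n\ge2$ and put $M=\Sigma^n\FF_2$, so that $H^*S^n=\UU(M)$. Choose a
resolution of $M$ by finitely generated free unstable modules \cite{MP}, and let
$P^\Delta_\bullet$ be the simplicial module that corresponds to it under the
Dold--Kan equivalence. The functor $\UU$ has a natural filtration whose quotients
are the exterior powers, so it preserves weak equivalences of simplicial modules.
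Thus $\UU(P^\Delta_\bullet)$ is a free simplicial resolution of $H^*S^n$. It is a
CW resolution in the sense of Blanc and Sen, with the original chain complex
providing the CW basis.

By \cite[Thm.~A]{BS}, every CW resolution of the cohomology algebra of a pointed
connected space is realized by a coaugmented cosimplicial space whose terms are
products of Eilenberg--Mac Lane spaces. We obtain $S^n\to W^\bullet$ with
$W^s\simeq K(P_s^\Delta)$, and all structure maps of $W^\bullet$ are linear. By
\cite[\S6]{Bousfield} the homotopy spectral sequence of any such resolution
agrees, from $E_2$ on, with the unstable Adams spectral sequence. Define the
$\cT$-module
\[
 Z=\colim_{\Delta^{\rm op}}\cT(W^\bullet,-).
\]
Then $\cP\otimes_\cT Z=|P^\Delta_\bullet|\simeq M$. For a discrete module $N$ this
gives
\[
 \pi_{-s}\map_\cT(Z,N)=\Ext^s_\cU(M,N).
\]

\begin{lemma}\label{dtwo}
For $t\ge3$, the differential $d_2\colon E_2^{s,t}\to E_2^{s+2,t+1}$ is the
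connecting homomorphism obtained by applying $\map_\cT(Z,-)$ to the fibre sequence
\[
 (\Sigma^{t+1}\FF_2)[1]\to\cH_t\to\Sigma^t\FF_2 .
\]
\end{lemma}

\begin{proof}
The maps $W^\bullet\leftarrow\tau_{\ge t}W^\bullet\to\tau_{[t,t+1]}W^\bullet$ are
isomorphisms on $\pi_t$ and $\pi_{t+1}$, so we may compute $d_2$ in the last of
these cosimplicial spaces. For $t\ge3$, pointed spaces with homotopy in degrees $t$
and $t+1$ are equivalent to spectra with homotopy in those degrees. Since a product
preserving functor on an additive category has a unique lift to connective spectra,
we get
\[
 \tau_{[t,t+1]}W^\bullet\simeq\Omega^\infty\bigl(\cH_t(W^\bullet)[t]\bigr).
\]
For a cosimplicial spectrum with two adjacent homotopy groups, $d_2$ is the
connecting homomorphism of the totalized Postnikov sequence. By the Yoneda lemma the
totalization of $N(W^\bullet)$ is $\map_\cT(Z,N)$ for every module $N$.
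\end{proof}

The following two properties will suffice to identify $Z$.

\begin{lemma}\label{zprops}
\begin{enumerate}
\item The nonzero homotopy modules of $Z$ are $\pi_0Z=\Sigma^n\FF_2$,
 $\pi_1Z=\Sigma^{n+1}\FF_2$ and $\pi_2Z=\Sigma^{2n+1}\FF_2$.
\item There is a map of $\cS$-modules $\cH_n\to Z$ which is an isomorphism on
 $\pi_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The simplicial module $\cT(W^\bullet,-)$ has $\pi_0=P^\Delta_\bullet$ and
$\pi_1=TP^\Delta_\bullet$. So (1) follows from Lemma \ref{loops} and the spectral
sequence of a realization.

For (2) we keep the decomposable tracks. The functor $\cL(W^s,\Omega^\infty-)$ on
$\cS$ preserves products, so it is an $\cS$-module. It has $\pi_0=P_s^\Delta$ and
$\pi_1=\Sigma\overline\UU(P_s^\Delta)$, where the bar denotes the augmentation
ideal. The realization $Z'$ of these modules therefore has $\pi_0Z'=M$,
$\pi_1Z'=\Sigma\overline\UU(M)=\Sigma M$, and no other homotopy. The coaugmentation
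of $W^\bullet$ induces a map $Z'\to\cH_n$ which is an isomorphism on both groups. The
projection $\cL\to\cT$ induces a map $Z'\to Z$ which is an isomorphism on $\pi_0$.
\end{proof}

\section{The comparison of $\cD$ and $\cT$}\label{compsect}

By Corollary \ref{dcat} and Lemma \ref{tcat}, the maps $\cS\to\cD$ and $\cS\to\cT$
have the same effect on homotopy groups. We will show that this forces them to be
equivalent. Unlike the stable comparison in \cite{Nassau}, the argument makes no
use of a coproduct.

\subsection{A vanishing result}
We begin with some facts about unstable modules. Let $\Dest$ be the functor that
takes an $A$-module to its largest unstable quotient, and let $\Dest_s$ be its left
derived functors. Lannes and Zarati \cite[Thm.~2.5]{LZ} proved that for unstable $N$
there are natural isomorphisms
\begin{equation}\label{lz}
 \Dest_1N\cong\Sigma R_1N,\qquad \Dest_2N\cong\Sigma R_2\Sigma N .
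\end{equation}
Here $R_sN\subset H^*(B(\ZZ/2)^s)\otimes N$ is the Singer construction. In
particular $R_1N$ is the $\FF_2[u]$-submodule of $\FF_2[u]\otimes N$ generated by
the elements $\sum_iu^{|x|-i}\otimes\Sq^ix$. It follows that
$R_1\Sigma N=\Sigma(uR_1N)$. So
\begin{equation}\label{lzsusp}
 \Dest_1\Sigma N\cong\Sigma^2(uR_1N),
\end{equation}
while $\Dest_2\Sigma N$ is the threefold suspension of an unstable module. We will
also use that the suspension of an unstable module has no nonzero map to a free
unstable module, because $\Sq_0$ vanishes on the former and is injective on the
latter.

Let $\cF$ be the category of functors from finite $\FF_2$-vector spaces to
$\FF_2$-vector spaces. By \cite{HLS,Schwartz} there is an exact functor
$f\colon\cU\to\cF$ which preserves tensor products, annihilates exactly the
nilpotent modules, and has a right adjoint $r$. The module $F(m)$ is nil-closed,
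meaning that $F(m)\cong rfF(m)$, and $fF(m)=\Gamma^m$ is polynomial of degree $m$.
The functor $B=f(u\FF_2[u])$ assigns to $V$ the ring of functions $V^*\to\FF_2$ that
vanish at $0$.

The next Lemma is a variant of Franjou's theorem that $\Ext^*_\cF(B,-)$ vanishes on
finite functors (see the appendix of \cite{Powell}).

\begin{lemma}\label{vanish}
Let $N$ be an unstable module, $K=uR_1N$, and let $L$ be a finite sum of modules
$F(m)$ with $m\ge0$. Then $\Hom_A(K,L)=0$ and $\Ext^1_A(K,L)=0$.
\end{lemma}

\begin{proof}
Let $0\to L\to E\to K\to0$ be an extension of $A$-modules. The connecting map
$\Dest_1K\to L$ vanishes since its source is a suspension by \eqref{lz}. Hence
$E=\Dest E$ is unstable. Because $L$ is nil-closed, maps $K\to L$ correspond to maps
$fK\to fL$, and a retraction $fE\to fL$ is adjoint to a retraction $E\to L$. It thus
suffices to prove that $\Ext^*_\cF(fK,fL)=0$.

Call a functor $X$ \emph{unital} if it has an associative action $B\otimes X\to X$
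which is surjective. Each $B(V)$ is a ring with a unit, and surjectivity means that
this unit acts as the identity on $X(V)$. So $B$-submodules of unital functors are
unital. The functor $fK$ is unital: we have $\Sq_0(uy)=u^2\Sq_0y$ for $y\in R_1N$,
so $K/uK$ is nilpotent.

Let $m$ be the degree of the polynomial functor $fL$. For unital $X$ the action map
$B^{\otimes(m+1)}\otimes X\to X$ is onto. It is $B$-linear for the action on the first
factor, so its kernel is unital again. Therefore $fK$ has a resolution by functors
of the form $B^{\otimes(m+1)}\otimes X$. Each of these is a tensor product of $m+1$
functors that vanish at $0$. Pirashvili's vanishing lemma \cite{Pirashvili} states
that all $\Ext$-groups from such a tensor product to a polynomial functor of degree
$\le m$ are zero.
\end{proof}

Let $I=\ker(\cA\to\cP)$ and $T=\pi_1\cT$. These are $\cA$-bimodules, with
$I(n,-)=\Sigma^nA_{>n}$ and $T(n,-)=T_n$.

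\begin{lemma}\label{bimod}
Every extension $0\to T\to E\to I\to0$ of $\cA$-bimodules splits.
\end{lemma}

\begin{proof}
We view bimodules as right exact functors on $A$-modules in positive degrees, by
tensoring over $\cA$. Let $\Omega$ be the left adjoint of $\Sigma$ on $\cU$. Then
\[
 \cP\otimes M=\Dest M,\qquad T\otimes M=\Sigma^2\Omega\Dest M,
\]
because these identities hold naturally for free modules. For unstable $M$ the
sequence $0\to I\to\cA\to\cP\to0$ gives $I\otimes M=\Dest_1M$ and
$\Tor_1(I,M)=\Dest_2M$.

Let $N$ be a finite sum of modules $F(m)$ with $m\ge0$, and take $M=\Sigma N$. By
\eqref{lzsusp} we get an exact sequence
\[
 \Dest_2\Sigma N\to\Sigma^2N\to E\otimes\Sigma N\to\Sigma^2(uR_1N)\to0
\]
which is natural in $N$. After two desuspensions the first map goes from the
suspension of an unstable module to $N$, so it is zero. By Lemma \ref{vanish} there
is then a retraction
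\[
 \rho_N\colon E\otimes\Sigma N\to\Sigma^2N .
\]
These retractions are natural. Indeed, for $\phi\colon N\to N'$ the difference between
$\Sigma^2\phi\circ\rho_N$ and $\rho_{N'}\circ(E\otimes\Sigma\phi)$ factors through a
map $\Sigma^2(uR_1N)\to\Sigma^2N'$, which vanishes by the same Lemma.

Now let $C=\Sigma^nA$ and $N=\Omega\Dest C=F(n-1)$. The projection $C\to\Sigma N$ is
natural in $C$ and becomes an isomorphism under $T\otimes-$. The composite
\[
 E\otimes C\to E\otimes\Sigma N\xrightarrow{\ \rho_N\ }\Sigma^2N\cong T\otimes C
\]
is therefore a natural retraction. In other words, it is a bimodule retraction
$E\to T$.
\end{proof}

\subsection{Proof of $\cD\simeq\cT$}

\begin{lemma}\label{unique}
Let $\cS\to\cT'$ be a map of $1$-truncated ringoids which is the identity on objects.
Suppose it is onto on $\pi_0$ and $\pi_1$, with kernels $A_{>n}$ and
$\tau A_{>n-1}$. Then $\cT'$ is equivalent to $\cT$ under $\cS$.
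\end{lemma}

\begin{proof}
We first compare $\cT$ and $\cT'$ as $\cS$-bimodules. Let $I'\subset\pi_1\cS$ be the
common kernel on $\pi_1$, and let $\cS'$ be the cofibre of the bimodule map
$I'[1]\to\cS$. It sits in a fibre sequence
\[
 T[1]\to\cS'\to\cA .
\]
The map $\cS\to\cT$ factors through $\cS'$, since a map from $I'[1]$ to a $1$-truncated
bimodule is determined by its effect on $\pi_1$. The fibre of $\cS'\to\cT$ is the
discrete bimodule $I$. Thus $\cT$ is the cofibre of a map $j\colon I\to\cS'$ that lifts
the inclusion $I\subset\cA$. In the same way $\cT'$ is the cofibre of another lift $j'$.

The two lifts differ by a map $I\to T[1]$. As $I$ and $T$ are discrete, such a map is
an extension class in the abelian category of $\cA$-bimodules. It vanishes by Lemma
\ref{bimod}. Hence $j\simeq j'$, and $\cT\simeq\cT'$ as bimodules.

It remains to recover the multiplication. The bimodule $\cT$ amounts to a functor
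$\Psi\colon\cS^{\rm op}\to\Mod(\cS)$ with $\Psi(n)=\cT(n,-)$. This functor factors
through $\cT^{\rm op}$. Consider the maps of spaces
\[
 \cT(n,m)\xrightarrow{\ \alpha\ }\Map_\cS\bigl(\Psi(m),\Psi(n)\bigr)
 \xrightarrow{\ \beta\ }\Map_\cS\bigl(\cS(m,-),\Psi(n)\bigr)=\cT(n,m),
\]
where $\beta$ is restriction along $\cS(m,-)\to\Psi(m)$. The composite is the identity.
The middle space is $1$-truncated with $\pi_1=\Hom_A(F(m),T_n)$, so $\beta$ is injective
on $\pi_1$. It follows that $\alpha$ is injective on $\pi_0$ and bijective on $\pi_1$.

Thus $\alpha$ is an inclusion of path components. Since $\cS\to\cT$ is onto on $\pi_0$,
these are exactly the components that meet the image of $\Psi$. The same holds for
finite sums of objects. This describes $\cT$, together with its map from $\cS$, in terms
of the functor $\Psi$ alone. The description also applies to $\cT'$, and we have seen
that the two functors are equivalent.
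\end{proof}

Together with Corollary \ref{dcat} this proves Theorem \ref{model}. From now on we
identify $\cD$ and $\cT$.

\subsection{Proof of the formula for $d_2$}
We will construct maps out of secondary resolutions one generator at a time. The
obstruction to extending a map into a module $N$ over a generator of $P_s$ of degree $t$
lies in the degree $t$ part of $\pi_{s-1}N$.

\begin{lemma}\label{target}
For $t\ge1$ there is an equivalence of $\cD$-modules $\cH_t\simeq G_t$.
\end{lemma}

\begin{proof}
Let $N$ be either module. Its homotopy consists of $\pi_0N$ in degree $t$ and $\pi_1N$
in degree $t+1$. By Lemma \ref{recipe}(1) there is no obstruction to a map $X(t)\to N$
which sends $g_0$ to the generator of $\pi_0N$. Since $\tau$ acts nontrivially on that
generator, Lemma \ref{recipe}(3) shows that the map is an isomorphism on $\pi_0$ and
$\pi_1$. So $N\simeq\tau_{\le1}X(t)$ in both cases.
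\end{proof}

The next Lemma is the reason why the recipe starts with a stable resolution.

\begin{lemma}\label{source}
For $n\ge2$ there is an equivalence of $\cD$-modules $X(n)\simeq Z$.
\end{lemma}

\begin{proof}
Let $C$ be the cellular $\cS$-module computed in step (i), before its coefficients are
reduced. The obstruction argument of the previous proof gives a map $C\to\cH_n$ of
$\cS$-modules that sends $g_0$ to the generator. Compose it with the map $\cH_n\to Z$ of
Lemma \ref{zprops}(2). By adjunction we get a map of $\cD$-modules
\[
 \cD\otimes_\cS C\to Z .
\]
Its source is the part of $X(n)$ that is built in step (i).

We extend this map with the help of Lemma \ref{zprops}(1). The obstruction for $w$ lies
in the degree $2n+1$ part of $\pi_1Z$, which is zero. The generators from step (iii) have
degree $\ge2n+2$, where all of $Z$ vanishes. So we obtain a map $X(n)\to Z$.

Applying $\cP\otimes_\cD-$ turns it into a nonzero map $\Sigma^n\FF_2\to\Sigma^n\FF_2$,
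hence into an equivalence. Its cofibre is therefore a connective module that is
annihilated by $\cP\otimes_\cD-$. Such a module is zero, because its lowest nonzero
homotopy module would survive in the tensor product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Solvability is Lemma \ref{recipe}. For $t\le2$ the only nonzero class is the fundamental
class of $S^2$. Its target $E_2^{2,3}$ is zero, so we may assume $t\ge3$.

By Lemmas \ref{dtwo}, \ref{target} and \ref{source}, $d_2$ is the connecting homomorphism
obtained by mapping $X(n)$ into the sequence
\[
 \FF_2\{\tau\}[1]\to G_t\to\Sigma^t\FF_2 .
\]
The equivalence of Lemma \ref{source} reduces to a homotopy equivalence of resolutions of
$\Sigma^n\FF_2$, so it respects the identification of the $E_2$-term with $\Ext_\cU$.

Let $x\colon P_s\to\Sigma^t\FF_2$ be a cocycle. Lift its values $0,1$ on the generators to
$0,1\in\ZZ/4\subset G_t$, and send the generators of all other $P_{s'}$ to zero. This
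defines a $\cD$-linear map $\tilde x\colon X(n)\to G_t$. Up to sign its coboundary takes
the value $\tilde x(\td g)+\tilde x(hg)$ on a generator $g$.

The first summand vanishes. Entries of $\td$ of positive degree act trivially on
$\ZZ/4\subset G_t$. By Lemma \ref{recipe}(2) there is at most one nonzero entry of degree
$0$, and $x$ vanishes on the generator it multiplies because $x$ is a cocycle.

In the second summand there are no entries of degree $0$, again by Lemma \ref{recipe}(2).
Of the basis elements of $D_1$ in positive degrees, only $\tau$ acts nontrivially on the
generator of $G_t$. Hence
\[
 \tilde x(hg)=\tau\sum_{g'}c(g,g')\,x(g').
\]
The coboundary of $\tilde x$ thus takes values in $\FF_2\{\tau\}$, and it is the cocycle
named in the Theorem.
\end{proof}

\begin{remark}
Lemmas \ref{loops} and \ref{step} show where choices could matter. The only homology of
$TP_\bullet$ that can affect the solution of \eqref{eqs} is the class in
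$H_1(TP_\bullet)$ of degree $2n+1$. It allows one to change $h$ on the generators of $P_3$
of that degree, which lie in the stem $n-2$. Step (i) fixes these values to be the stable
ones, and by Theorem \ref{main} no later choice has any effect on $d_2$.
\end{remark}

\end{document}
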